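\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\dot{H}^s(\R^d)}
\newcommand{\ds}{(-\Delta)^{s/2}}
\newcommand{\cbe}{c_{\mathrm{BE}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof that the Bianchi--Egnell constant is attained]
{Stability for the Sobolev inequality: a short proof that the best constant is attained}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
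We give a short proof of K\"onig's theorem that, for $d \geq 2$ and $0<s<d/2$, normalized minimizing sequences for the Bianchi--Egnell inequality in $\Hs$ converge to a minimizer, up to symmetries and subsequences. Compactness follows from a single superadditivity inequality. The strict bound $\cbe < 2 - 2^{(d-2s)/d}$ is obtained from Jensen's inequality and a soft estimate of the distance to the optimizers, without evaluating the interaction of two bubbles.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d \geq 1$, $0<s<d/2$ and $p := \frac{2d}{d-2s}$. By Lieb's theorem \cite{Lieb}, a real-valued $u \in \Hs$ gives equality in the sharp Sobolev inequality $\|\ds u\|_2^2 \geq S \|u\|_p^2$ exactly when it belongs to
\[
\M := \left\{ y \mapsto c\,(a + |y-b|^2)^{-\frac{d-2s}{2}} \, : \, a>0,\ b \in \R^d,\ c \in \R \right\}.
\]
The stability inequality of Bianchi and Egnell \cite{BiEg}, extended to $s \neq 1$ by Chen, Frank and Weth \cite{ChFrWe}, asserts the positivity of
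\begin{equation}
\label{cbe}
\cbe := \inf_{u \in \Hs \setminus \M} \E(u), \qquad
\E(u) := \frac{\|\ds u\|_2^2 - S\|u\|_p^2}{\inf_{h \in \M} \|\ds (u-h)\|_2^2}.
\end{equation}
Answering a question from \cite{DEFFL}, K\"onig \cite{Ko} showed that this infimum is attained when $d \geq 2$. The aim of this note is a simpler proof of his result.

\subsection{The two thresholds}

There are two ways in which a minimizing sequence might fail to produce a minimizer. First, it might approach $\M$. This is ruled out by two known facts. By \cite{BiEg, ChFrWe},
\begin{equation}
\label{local lower}
\liminf_{n \to \infty} \E(u_n) \geq \frac{4s}{d+2s+2} \qquad \text{if } u_n \notin \M \text{ and } u_n \to f \in \M \setminus \{0\} \text{ in } \Hs,
\end{equation}
whereas by \cite{KoLoc},
\begin{equation}
\label{local strict}
\cbe < \frac{4s}{d+2s+2} \qquad \text{if } d \geq 2.
\end{equation}
Both facts are quoted in \cite{Ko}. For completeness we reproduce their proofs in Appendix~\ref{appendix}.

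Second, the sequence might split into pieces that move apart. For two equal bubbles, $\E$ then tends to
\[
c_2 := 2 - 2^{2/p} \in (0,1).
\]
Excluding splitting is the main work in \cite{Ko}, and it is this part that we simplify.

K\"onig's scheme has since been adapted to the Caffarelli--Kohn--Nirenberg \cite{WeWu}, Hardy--Sobolev \cite{ChGhKa}, logarithmic Sobolev \cite{DoSe}, Yamabe \cite{AKRW} and hyperbolic Poincar\'e--Sobolev \cite{LiShWa} inequalities. For problem \eqref{cbe} itself we know of no proof other than the original one.

\subsection{Main results}

We prove both theorems of \cite{Ko} in their full range of parameters.

\begin{theorem}[K\"onig]
\label{thm strict}
If $d \geq 1$ and $0<s<d/2$, then $\cbe < c_2 = 2 - 2^{\frac{d-2s}{d}}$.
\end{theorem}

As in \cite{Ko}, the test function is a sum of two bubbles. There, each term of $\E$ is expanded in the ratio of the two scales. The nearest optimizer is located by rearrangement, inversion and a nondegeneracy computation with Gamma functions. Here we work directly with the scalar product $\eps$ of the two bubbles, and need only that it is positive and tends to zero. The $L^p$ norm is bounded in one line by Jensen's inequality, and for the nearest optimizer convergence without a rate is enough.

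The quotient $\E$ is invariant under the group of symmetries
\[
(T_{x,\lambda} u)(y) := \lambda^{d/p} u(\lambda(y-x)), \qquad x \in \R^d,\ \lambda>0,
\]
so compactness can only hold modulo this group, as is also understood in \cite{Ko}.

\begin{theorem}[K\"onig]
\label{thm min}
Suppose that $d \geq 2$ and $0<s<d/2$. If $\E(u_n) \to \cbe$ and $\|\ds u_n\|_2 = 1$, then for suitable $(x_n,\lambda_n)$ a subsequence of $(T_{x_n,\lambda_n} u_n)$ converges strongly in $\Hs$. Its limit $f$ satisfies $f \notin \M$ and $\E(f) = \cbe$.
\end{theorem}

The proof in \cite{Ko} decomposes $u_n$ into a weak limit $f$ and a remainder $g_n$, and has two stages. By rescaling one piece and comparing quotients, it shows that $f$ and $g_n$ have projections onto $\M$ of the same size unless $g_n \to 0$. It then compares their $L^p$ norms. Each stage is an argument by contradiction with two cases.

We instead clear the denominator and consider the difference $Q \geq 0$ of the two sides of the sharp stability inequality. With the normalization of Section~\ref{sec prelim}, it satisfies
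\[
Q(f+g_n) \geq Q(f) + Q(g_n) + (c_2 - \cbe) \min\{\|f\|_p, \|g_n\|_p\}^2 - o(1).
\]
Along a minimizing sequence the left side tends to zero, hence so do the three nonnegative terms on the right. This replaces both stages.

We owe to \cite{Ko} the two-threshold strategy, the use of two bubbles, and the behavior of the distance under weak convergence, of which we need one half. The underlying compactness method is that of Lieb \cite{Lieb}, Brezis and Lieb \cite{BrLi}, and \cite[Lemma 1.2]{BrNi}. Convexity estimates for sums of bubbles go back at least to Bahri and Coron \cite{BaCo}. No statement from \cite{Ko} is assumed below.

\section{Preliminaries}
\label{sec prelim}

We equip $\Hs$ with the scalar product
\[
\langle u,v \rangle := S^{-1} \int_{\R^d} \ds u \, \ds v \diff y,
\]
and write $\|\cdot\|$ and $\dist$ for the associated norm and distance. Then
\[
\|u\|_p \leq \|u\|, \qquad \E(u) = \frac{\|u\|^2 - \|u\|_p^2}{\dist(u,\M)^2}.
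\]
Let $B$ be the positive multiple of $(1+|y|^2)^{-d/p}$ with $\|B\| = \|B\|_p = 1$, and let $\M_1 := \{T_{x,\lambda} B : x \in \R^d,\ \lambda > 0\}$. The Euler--Lagrange equation of the Sobolev inequality reads
\begin{equation}
\label{EL}
\langle u, h \rangle = \int_{\R^d} h^{p-1} u \diff y \qquad \text{for } h \in \M_1,\ u \in \Hs.
\end{equation}
Set $m(u) := \sup_{h \in \M_1} |\langle u,h \rangle|$. Then
\begin{equation}
\label{dist}
\dist(u,\M)^2 = \|u\|^2 - m(u)^2 \qquad \text{and} \qquad m(u) \leq \|u\|_p.
\end{equation}
The identity, which appears in \cite{DEFFL}, holds because $\M$ is the union of the lines spanned by the unit vectors $h \in \M_1$. The inequality follows from \eqref{EL} and H\"older's inequality.

We use two standard facts about bounded sequences in $\Hs$, both of which also enter \cite{Ko}.

\begin{enumerate}[(A)]
\item If $(u_n)$ is bounded and $\liminf \|u_n\|_p > 0$, then for suitable $(x_n,\lambda_n)$ a subsequence of $(T_{x_n,\lambda_n} u_n)$ has a nonzero weak limit. See \cite{Ge}, or \cite[Lecture 1, Step 1]{Fr} for a short proof.
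\item If $f \in \Hs$ and $g_n \rightharpoonup 0$, then $\|f+g_n\|_p^p = \|f\|_p^p + \|g_n\|_p^p + o(1)$. This is the Brezis--Lieb lemma \cite{BrLi} combined with Rellich's theorem.
\end{enumerate}

Finally, we need two elementary lemmas.

\begin{lemma}
\label{lem bubbles}
Every sequence $(h_n) \subset \M_1$ has a subsequence along which either
\begin{enumerate}[(i)]
\item $h_n \rightharpoonup 0$ in $\Hs$, or
\item for some $h \in \M_1$, one has $h_n/h \to 1$ uniformly on $\R^d$ and $\|h_n - h\| \to 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h_n = B(0)\, q_n^{-d/p}$ with $q_n(y) = \lambda_n^{-1} + \lambda_n |y-x_n|^2$. We may assume that $x_n \to x \in \R^d \cup \{\infty\}$ and $\lambda_n \to \lambda \in [0,\infty]$.

If $x \in \R^d$ and $0<\lambda<\infty$, the coefficients of $q_n$ converge to those of a quadratic polynomial $q \gtrsim 1+|y|^2$. Hence $h_n/h \to 1$ uniformly for $h = T_{x,\lambda}B$, and $\|h_n - h\|^2 = 2 - 2\int h^{p-1} h_n \to 0$.

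Otherwise $q_n(y) \to \infty$ for every $y \neq x$. The bounded sequence $(h_n)$ then tends to zero almost everywhere, and therefore weakly.
\end{proof}

\begin{lemma}
\label{lem two points}
For all $a,b \geq 0$,
\[
a^2 + b^2 - (a^p + b^p)^{2/p} \geq c_2 \min\{a,b\}^2.
\]
\end{lemma}

\begin{proof}
We may assume $a \geq b > 0$. Equality holds at $a=b$, and the derivative of the left side in $a$ is $2a \big( 1 - (\frac{a^p}{a^p+b^p})^{1-2/p} \big) > 0$.
\end{proof}

\section{Proof of Theorem \ref{thm strict}}

Fix a unit vector $e \in \R^d$ and put
\[
B_n := B(\cdot - ne), \qquad w_n := B + B_n, \qquad \eps_n := \langle B, B_n \rangle .
\]
Then $\|w_n\|^2 = 2 + 2\eps_n$. We have $0 < \eps_n \leq 1$ by \eqref{EL}, and $\eps_n \to 0$ because $B_n \rightharpoonup 0$.

\begin{proposition}
\label{prop two bubbles}
The functions $w_n$ satisfy
\begin{enumerate}[(i)]
\item $\|w_n\|_p^p \geq 2(1+\eps_n)^{p-1}$ for every $n$,
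\item $m(w_n) \leq 1 + \eps_n + o(\eps_n)$ along a subsequence.
\end{enumerate}
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm strict}]
By (ii) and \eqref{dist}, $\dist(w_n,\M)^2 \geq 1 - o(\eps_n)$ along the subsequence. Let $\theta := 1 - 2/p \in (0,1)$. By (i) and Bernoulli's inequality,
\[
0 \leq \|w_n\|^2 - \|w_n\|_p^2 \leq 2 + 2\eps_n - 2^{1-\theta}(1+\eps_n)^{1+\theta} \leq c_2 - \kappa \eps_n,
\]
where $\kappa := 2^{1-\theta}(1+\theta-2^\theta)$. Strict convexity of $\theta \mapsto 2^\theta$ gives $\kappa>0$. Hence $\E(w_n) \leq c_2 - \kappa\eps_n + o(\eps_n) < c_2$ for large $n$ in the subsequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop two bubbles}]
(i) Write $w_n^p = B w_n^{p-1} + B_n w_n^{p-1}$ and apply Jensen's inequality for the probability measures $B^p \diff y$ and $B_n^p \diff y$. In view of \eqref{EL},
\[
\|w_n\|_p^p = \int_{\R^d} \Big(1 + \frac{B_n}{B}\Big)^{p-1} B^p \diff y + \int_{\R^d} \Big(1 + \frac{B}{B_n}\Big)^{p-1} B_n^p \diff y \geq 2(1+\eps_n)^{p-1}.
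\]

(ii) Since $\langle w_n, h \rangle > 0$ for all $h \in \M_1$, and $m(w_n) \geq \langle w_n, B \rangle = 1 + \eps_n$, we can choose $h_n \in \M_1$ with
\[
\langle B, h_n \rangle + \langle B_n, h_n \rangle \geq m(w_n) - \eps_n^2 \geq 1.
\]
The reflection $y \mapsto ne - y$ preserves $\M_1$ and exchanges $B$ and $B_n$, so we may assume that $\langle B, h_n \rangle \geq \frac12$. Then the second alternative of Lemma~\ref{lem bubbles} holds along a subsequence, with some limit $h$. As $B_n \rightharpoonup 0$, the last display yields $\langle B, h \rangle \geq 1$, that is, $h = B$. Thus $h_n/B \to 1$ uniformly, and
\[
\langle B_n, h_n \rangle = \int_{\R^d} B_n^{p-1} h_n \diff y = (1+o(1)) \int_{\R^d} B_n^{p-1} B \diff y = (1+o(1))\, \eps_n .
\]
Together with $\langle B, h_n \rangle \leq 1$, this proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm min}}

Abbreviate $c := \cbe$, so that $0 \leq c < c_2 < 1$ by Theorem~\ref{thm strict}. For $u \in \Hs$ define
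\begin{align*}
Q(u) &:= \|u\|^2 - \|u\|_p^2 - c \dist(u,\M)^2 \\
&\phantom{:}= (1-c)\|u\|^2 + c\, m(u)^2 - \|u\|_p^2 .
\end{align*}
The first expression shows that $Q \geq 0$, and the second that
\begin{equation}
\label{coercive}
(1-c)\|u\|^2 \leq Q(u) + \|u\|_p^2 .
\end{equation}

\begin{proposition}
\label{prop Q}
Let $f \in \Hs$ and $g_n \rightharpoonup 0$ in $\Hs$, and set $\mu_n := \min\{\|f\|_p, \|g_n\|_p\}$. Then, along a subsequence,
\[
Q(f+g_n) \geq Q(f) + Q(g_n) + (c_2 - c)\, \mu_n^2 - o(1).
\]
\end{proposition}

\begin{proof}
We first check that, along a subsequence,
\begin{equation}
\label{m lower}
m(f+g_n) \geq \max\{m(f), m(g_n)\} - o(1).
\end{equation}
The bound by $m(f)$ holds because $m$, a supremum of weakly continuous functions, is weakly lower semicontinuous. For the bound by $m(g_n)$, choose $h_n \in \M_1$ with $|\langle g_n,h_n \rangle| = m(g_n) - o(1)$ and apply Lemma~\ref{lem bubbles}. If $h_n \rightharpoonup 0$, then $|\langle f+g_n, h_n \rangle| = m(g_n) + o(1)$. If $(h_n)$ converges strongly, then $m(g_n) \to 0$. In both cases \eqref{m lower} follows.

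The three terms of $Q$ now split as follows:
\begin{align*}
\|f+g_n\|^2 &= \|f\|^2 + \|g_n\|^2 + o(1), \\
m(f+g_n)^2 &\geq m(f)^2 + m(g_n)^2 - \mu_n^2 - o(1), \\
\|f+g_n\|_p^2 &\leq \|f\|_p^2 + \|g_n\|_p^2 - c_2\, \mu_n^2 + o(1).
\end{align*}
The first line comes from weak convergence. The second follows from \eqref{m lower}, since $\min\{m(f), m(g_n)\} \leq \mu_n$ by \eqref{dist}. The third follows from (B) and Lemma~\ref{lem two points}. Multiply the lines by $1-c$, $c$ and $-1$, respectively, and add.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm min}]
After multiplication by a fixed constant we have $\|u_n\| = 1$. Then $\dist(u_n,\M) \leq 1$, so
\[
Q(u_n) = (\E(u_n) - c) \dist(u_n,\M)^2 \to 0.
\]
By \eqref{coercive}, $\liminf \|u_n\|_p^2 \geq 1-c > 0$. By (A), after applying symmetries and passing to a subsequence, $u_n = f + g_n$ with $f \neq 0$ and $g_n \rightharpoonup 0$. Along a further subsequence, Proposition~\ref{prop Q} gives
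\[
Q(f) + Q(g_n) + (c_2 - c) \min\{\|f\|_p, \|g_n\|_p\}^2 \leq o(1).
\]
All three terms are nonnegative. Since $c<c_2$ and $f \neq 0$, we conclude that
\[
Q(f) = 0, \qquad Q(g_n) \to 0, \qquad \|g_n\|_p \to 0.
\]
By \eqref{coercive} again, $\|g_n\| \to 0$, so $u_n \to f$ strongly. Now \eqref{local lower} and \eqref{local strict} show that $f \notin \M$, and therefore $Q(f) = 0$ means $\E(f) = \cbe$.
\end{proof}

\begin{remark}
As in \cite{Ko}, the hypothesis $d \geq 2$ enters only through \eqref{local strict}. For $d=1$ the strong convergence persists, but the limit may lie in $\M$; see \cite{Ko1d, PeWeWu} for that case. Note also that we never used $\cbe>0$. It follows from the argument in every dimension: either $f \notin \M$ and $\cbe = \E(f) > 0$, or \eqref{local lower} applies.
\end{remark}

\appendix

\section{Computations near the optimizers}
\label{appendix}

We prove \eqref{local lower} and \eqref{local strict}, following \cite{ChFrWe} and \cite{KoLoc} respectively.

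Identify $u$ with the function on $\mathbb S^d$ obtained from $u/B$ by stereographic projection, and give $\mathbb S^d$ its uniform probability measure. We recall the standard properties of this identification, see \cite[Section 2]{ChFrWe} or \cite[Lecture 2]{Fr}. It preserves the $L^p$ norm. If $P_\ell$ denotes the projection onto spherical harmonics of degree $\ell$, then
\[
\|u\|^2 = \sum_{\ell \geq 0} \alpha_\ell \|P_\ell u\|_2^2, \qquad \alpha_\ell = \prod_{j=0}^{\ell-1} \frac{d+2s+2j}{d-2s+2j}.
\]
The $\alpha_\ell$ are increasing, with $\alpha_0 = 1$, $\alpha_1 = p-1$ and $1 - \frac{\alpha_1}{\alpha_2} = \frac{4s}{d+2s+2}$. The bubble $B$ becomes the constant $1$, and $\M_1$ becomes the set of functions
\[
h_\xi(\omega) = \bigg( \frac{\sqrt{1-|\xi|^2}}{1 - \xi\cdot\omega} \bigg)^{d/p}, \qquad \xi \in \R^{d+1},\ |\xi|<1 .
\]
As $\xi \to 0$ we have, in every $C^k$ norm and hence in $\|\cdot\|$,
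\begin{equation}
\label{tangent}
h_\xi = 1 + \tfrac dp\, \xi\cdot\omega + O(|\xi|^2).
\end{equation}

\begin{proof}[Proof of \eqref{local lower}]
By Lemma~\ref{lem bubbles}, the supremum $m(u)$ is attained whenever it is positive. Here $m(u_n) \to \|f\| > 0$. After applying symmetries and dividing by $\pm m(u_n)$, we may therefore assume that $m(u_n) = \langle u_n, 1 \rangle = 1$. Thus $u_n = 1 + r_n$ with $P_0 r_n = 0$ and $\|r_n\| = \dist(u_n,\M) \to 0$. Since $\xi \mapsto \langle u_n, h_\xi \rangle$ is maximal at $\xi = 0$, \eqref{tangent} gives $P_1 r_n = 0$.

Uniformly in $r \in \R$,
\[
|1+r|^p = 1 + pr + \tfrac{p(p-1)}{2} r^2 + O\big(|r|^{\min\{3,p\}} + |r|^p\big).
\]
Since $\|r_n\|_p \leq \|r_n\|$, this implies $\|u_n\|_p^2 = 1 + \alpha_1 \|r_n\|_2^2 + o(\|r_n\|^2)$. Hence
\[
\E(u_n) = 1 - \alpha_1 \frac{\|r_n\|_2^2}{\|r_n\|^2} + o(1) \geq 1 - \frac{\alpha_1}{\alpha_2} + o(1). \qedhere
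\]
\end{proof}

\begin{proof}[Proof of \eqref{local strict}]
For $d \geq 2$, the function $Y := \omega_1\omega_2 + \omega_2\omega_3 + \omega_3\omega_1$ is a spherical harmonic of degree two, and by parity $\int Y^3 = 6 \int \omega_1^2\omega_2^2\omega_3^2 > 0$.

There is a constant $C$ such that $|\langle Y, h_\xi \rangle| \leq C \|h_\xi - 1\|^2$ for all $\xi$. For small $\xi$ this follows from \eqref{tangent}. For the remaining $\xi$, the left side is bounded and $\|h_\xi - 1\|$ is bounded away from zero. Indeed, by Lemma~\ref{lem bubbles}, $\|h_\xi - 1\| \to 0$ forces $h_\xi \to 1$ uniformly, and so $\xi \to 0$.

For small $t>0$ we have $1+tY>0$, and thus for every $h \in \M_1$,
\[
0 < \langle 1+tY, h \rangle \leq 1 - \big(\tfrac12 - Ct\big) \|h-1\|^2 \leq 1 .
\]
Therefore $m(1+tY) = 1$ and $\dist(1+tY,\M)^2 = t^2 \alpha_2 \|Y\|_2^2$. By Taylor's formula,
\[
\|1+tY\|_p^2 = 1 + \alpha_1 t^2 \|Y\|_2^2 + \gamma t^3 + O(t^4), \qquad \gamma := \tfrac{(p-1)(p-2)}{3} \int Y^3 > 0 .
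\]
We conclude that, for small $t>0$,
\[
\E(1+tY) = 1 - \frac{\alpha_1}{\alpha_2} - \frac{\gamma\, t}{\alpha_2 \|Y\|_2^2} + O(t^2) < \frac{4s}{d+2s+2}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKRW} J.~H.~Andrade, T.~K\"onig, J.~Ratzkin, J.~Wei, \textit{Existence of Yamabe stability optimizers}. Preprint, arXiv:2608.10324.

\bibitem{BaCo} A.~Bahri, J.-M.~Coron, \textit{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}. Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem{BiEg} G.~Bianchi, H.~Egnell, \textit{A note on the Sobolev inequality}. J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{BrLi} H.~Brezis, E.~H.~Lieb, \textit{A relation between pointwise convergence of functions and convergence of functionals}. Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BrNi} H.~Brezis, L.~Nirenberg, \textit{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}. Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

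\bibitem{ChGhKa} S.~Chakraborty, M.~Ghosh, D.~Karmakar, \textit{Existence of Bianchi--Egnell stability extremizer for the Hardy--Sobolev inequality}. arXiv:2505.07039.

\bibitem{ChFrWe} S.~Chen, R.~L.~Frank, T.~Weth, \textit{Remainder terms in the fractional Sobolev inequality}. Indiana Univ. Math. J. \textbf{62} (2013), 1381--1397.

\bibitem{DEFFL} J.~Dolbeault, M.~J.~Esteban, A.~Figalli, R.~L.~Frank, M.~Loss, \textit{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}. arXiv:2209.08651.

\bibitem{DoSe} S.~Dovetta, E.~Serra, \textit{Existence of optimizers for the sharp stability constant in the logarithmic Sobolev inequality}. Preprint, arXiv:2606.23225.

\bibitem{Fr} R.~L.~Frank, \textit{The sharp Sobolev inequality and its stability: An introduction}. Lecture notes, arXiv:2304.03115.

\bibitem{Ge} P.~G\'erard, \textit{Description du d\'efaut de compacit\'e de l'injection de Sobolev}. ESAIM Control Optim. Calc. Var. \textbf{3} (1998), 213--233.

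\bibitem{KoLoc} T.~K\"onig, \textit{On the sharp constant in the Bianchi--Egnell stability inequality}. Bull. Lond. Math. Soc. \textbf{55} (2023), 2070--2075.

\bibitem{Ko1d} T.~K\"onig, \textit{An exceptional property of the one-dimensional Bianchi--Egnell inequality}. Calc. Var. Partial Differential Equations \textbf{63} (2024), Paper No.~123.

\bibitem{Ko} T.~K\"onig, \textit{Stability for the Sobolev inequality: existence of a minimizer}. J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1582; arXiv:2211.14185.

\bibitem{LiShWa} J.~Li, Y.~Shen, Z.~Wang, \textit{Critical Poincar\'e--Sobolev stability inequalities on hyperbolic spaces: sharp constants and extremals}. Preprint, arXiv:2611.39706.

\bibitem{Lieb} E.~H.~Lieb, \textit{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}. Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{PeWeWu} J.~W.~Peteranderl, J.~Wei, Y.~Wu, \textit{On K\"onig's non-existence conjecture for the one-dimensional fractional Bianchi--Egnell inequality}. Preprint, arXiv:2611.20394.

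\bibitem{WeWu} J.~Wei, Y.~Wu, \textit{Stability of the Caffarelli--Kohn--Nirenberg inequality: the existence of minimizers}. arXiv:2308.04667.

\end{thebibliography}

\end{document}
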